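# Embedded isothermic constrained Willmore surfaces have constant mean curvature in the 3-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heller, Heller and Ndiaye proved that isothermic constrained Willmore tori in $S^3$ with Willmore energy below $8\pi$ have constant mean curvature in the round sphere. We prove the same conclusion for all closed embedded surfaces, with no restriction on genus or energy, assuming the isothermic property only on some open set. For immersed, strongly isothermic surfaces of energy at most $8\pi$, we prove it in every genus and every codimension.

## 1. Introduction

Throughout, $M$ is a closed connected Riemann surface and $f\colon M\to S^n$ is a smooth conformal immersion. After stereographic projection to $\mathbb R^n$, its Willmore energy is $\mathcal W(f)=\int|\vec H|^2dA$.

The immersion is *constrained Willmore* if it satisfies the Euler–Lagrange equation of $\mathcal W$ with fixed conformal class. In $\mathbb R^3$ this is
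$$\Delta H+|\mathring A|^2H=\langle\omega,\mathring A\rangle, \tag{1}$$
where the Lagrange multiplier $\omega$ is a holomorphic quadratic differential on $M$ [BoPP]. Equation (4) below is the version for any codimension.

We use two notions of isothermic surface.

* $f$ is *somewhere isothermic* if some nonempty open subset of $M$ has conformal curvature line coordinates.
* $f$ is *strongly isothermic* if its Hopf differential is a real multiple of a holomorphic quadratic differential $Q\not\equiv0$ on $M$, away from the zeros of $Q$.

The second condition implies the first. If $f$ is not strongly isothermic, the projection from immersions to Teichmüller space is a submersion at $f$ [BoPP].

We call $f\colon M\to S^3$ *conformally CMC* if its conformal Gauss map $Y\colon M\to\mathbb R^{4,1}$ has constant inner product with some vector $v\neq0$. The *type* is spherical, Euclidean or hyperbolic according as $v$ is timelike, null or spacelike. The condition says that $f$ has constant mean curvature (CMC) in the corresponding space form, but may meet or cross its ideal boundary. See §2 and [Ma].

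### Known results

* Thomsen proved that isothermic Willmore surfaces in $S^3$ are locally minimal in a space form. Richter [R] proved that strongly isothermic constrained Willmore **tori** in $S^3$ are conformally CMC. See [BuPP] for both results. The local version of Richter's theorem is false, by an example of Burstall [BoPP, §4].
* Closed surfaces of hyperbolic type that cross the ideal boundary exist. The first were the tori of Babich and Bobenko [BB]; see [MM] for recent work on such surfaces. Alexandrov's theorem [Al], that closed embedded CMC surfaces in $\mathbb R^3$ or $\mathbb H^3$ are round spheres, does not apply to them.
* Embedded minimal tori in the round $S^3$ are Clifford tori (Brendle [Br]). Embedded CMC tori in the round $S^3$ are surfaces of revolution (Andrews–Li [AL]), hence homogeneous or $k$-lobed Delaunay tori.
* Heller, Heller and Ndiaye [HHN, Theorem 1] proved that **isothermic constrained Willmore tori in $S^3$ with $\mathcal W<8\pi$ are CMC in the round sphere.** Their proof uses spectral curves and the quaternionic Plücker estimate, and needs both genus one and the energy bound. To my knowledge this is the best previous result.

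### New results

**Theorem A.** *Let $f\colon M\to S^3$ be a constrained Willmore embedding of a closed surface of any genus. If $f$ is somewhere isothermic, then $f$ is Möbius equivalent to a CMC surface in the round $S^3$.*

The converse is classical. Since $\mathcal W<8\pi$ implies embeddedness [LY], Theorem A contains the theorem of [HHN]. It follows immediately from the next two theorems. The first extends Richter's theorem to every genus, and the second extends Alexandrov's theorem across the ideal boundary.

**Theorem B.** *Every somewhere isothermic constrained Willmore immersion of a closed surface into $S^3$ is conformally CMC.*

**Theorem C.** *A closed embedded constrained Willmore surface in $S^3$ that is conformally CMC of Euclidean or hyperbolic type is a round sphere. In particular, no Babich–Bobenko torus is embedded.*

In higher codimension we prove the following.

**Theorem D.** *Let $f\colon M\to S^n$, $n\ge3$, be a strongly isothermic constrained Willmore immersion of a closed surface. Then either $f(M)$ lies in a round 3-sphere, or $f$ is Möbius equivalent to a torus of revolution in $S^4$ and $\mathcal W(f)>12\pi$.*

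**Corollary E.** *In every genus and codimension, a closed strongly isothermic constrained Willmore immersion with $\mathcal W\le8\pi$ is Möbius equivalent to a CMC embedding into a round 3-sphere.*

**Corollary F.** *Let $f\colon M\to S^3$ be a constrained Willmore embedding of any energy.*

1. *If $f$ is a somewhere isothermic torus, it is Möbius equivalent to a homogeneous or Delaunay torus. In particular its conformal class is rectangular.*
2. *If $f$ is Willmore and somewhere isothermic, it is Möbius equivalent to a minimal surface in the round $S^3$. In genus one this is the Clifford torus.*
3. *If $f$ is not Möbius equivalent to a CMC surface in the round $S^3$, then its Lagrange multiplier is unique and the projection to Teichmüller space is a submersion at $f$.*

**Sources of the methods.** We use the Möbius invariant frame of Burstall, Pedit and Pinkall [BuPP]. The two-point function in §4 is Andrews' non-collapsing function, as used in [Br, AL]. Alexakis and Mazzeo [AM, §7] used circles inscribed in the ideal boundary curve to study critical points of renormalized area. The last step of §4 adapts H. Kneser's classical proof of the four-vertex theorem. The Killing field method of §6 is due to Langer and Singer [LS].

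## 2. Preliminaries

### The frame

We recall the setting of [BuPP, §3]. View $S^n$ as the projectivized light cone of $\mathbb R^{n+1,1}$. For a holomorphic coordinate $z=x+iy$, let $\psi$ be the forward lift of $f$ with $|d\psi|^2=|dz|^2$. Put
$$\mathcal V=\operatorname{span}(\psi,\psi_x,\psi_y,\psi_{z\bar z}),\qquad \mathcal N=\mathcal V^\perp .$$
The bundle $\mathcal N$ is positive definite and carries the induced connection $D$. Let $\hat\psi\in\mathcal V$ be the null vector orthogonal to $d\psi$ with $\langle\psi,\hat\psi\rangle=-1$. Then, for sections $\xi$ of $\mathcal N$,
$$
\begin{aligned}
\psi_{zz}&=-\tfrac c2\psi+\kappa, &
\hat\psi_z&=-2|\kappa|^2\psi_z-c\,\psi_{\bar z}+2D_{\bar z}\kappa,\\
\psi_{z\bar z}&=-|\kappa|^2\psi+\tfrac12\hat\psi,\qquad &
\xi_z&=D_z\xi+2\langle\xi,D_{\bar z}\kappa\rangle\psi-2\langle\xi,\kappa\rangle\psi_{\bar z}.
\end{aligned}\tag{2}
$$
Here $c$ is a complex function and $\kappa\in\mathcal N\otimes\mathbb C$ is the Hopf differential. The expression $\kappa\,dz^2/|dz|$ is independent of the coordinate. The coordinate lines are curvature lines exactly when $\kappa$ is real.

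The Gauss equation is
$$\tfrac12c_{\bar z}=3\langle D_z\bar\kappa,\kappa\rangle+\langle\bar\kappa,D_z\kappa\rangle. \tag{3}$$
By the Ricci equation, $D$ is flat if $\kappa\wedge\bar\kappa=0$. The constrained Willmore equation is
$$D_{\bar z}D_{\bar z}\kappa+\tfrac12\bar c\,\kappa=\operatorname{Re}(\bar q\kappa), \tag{4}$$
where $\omega=q\,dz^2$ is a holomorphic quadratic differential on $M$. For $n=3$ this is (1), up to a constant factor in $\omega$. Finally,
$$\mathcal W(f)=4\int_M|\kappa|^2\,dx\,dy+2\pi\chi(M).$$

### Analyticity

In $\mathbb R^n$ we have $f_{z\bar z}=|f_z|^2\vec H$. The Euler–Lagrange equation expresses the normal Laplacian of $\vec H$ through $q$ and the first two derivatives of $f$. So $f$ solves an elliptic system
$$f_{zz\bar z\bar z}=F(x,y,\nabla f,\nabla^2f,\nabla^3f)$$
with $F$ real analytic. Smooth solutions of analytic elliptic systems are analytic [Mo]. Hence **constrained Willmore immersions are real analytic.**

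### Conformally CMC surfaces

For $n=3$, the conformal Gauss map $Y$ is the unit section of $\mathcal N$. In this case we write $\kappa Y$ for the Hopf differential, so that $\kappa$ is a scalar.

Lift $\mathbb R^3$ to the light cone by $\iota(x)=\big(\frac{1+|x|^2}2,\frac{1-|x|^2}2,x\big)$. Let $\nu$ be the unit normal, $A=-d\nu$ and $H=\frac12\operatorname{tr}A$. Then $Y=H\iota+d\iota(\nu)$. For $v\in\mathbb R^{4,1}\setminus\{0\}$ put
$$\rho(x)=\langle\iota(x),v\rangle=\alpha|x|^2+\beta\cdot x+\delta .$$
The condition $\langle Y,v\rangle=H_0$ becomes
$$H\rho+\nabla\rho\cdot\nu=H_0. \tag{5}$$

The metric $\rho^{-2}|dx|^2$ has constant curvature $-\langle v,v\rangle$. Where $\rho\ne0$, the left side of (5) is $\operatorname{sign}\rho$ times the mean curvature in this metric. The *ideal boundary* $Z\subset S^3$ is the set of null lines orthogonal to $v$. It is empty, a point, or a round 2-sphere in spherical, Euclidean and hyperbolic type respectively.

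## 3. Proof of Theorem B

If $f$ is totally umbilic, then $Y$ is constant and there is nothing to prove. Otherwise, by analyticity, there is a connected coordinate patch $(U,z)$ on which $\kappa$ is real and nowhere zero. We shrink $U$ when convenient.

Write $\omega=q\,dz^2$ on $U$ and put $h=\operatorname{Re}q$. Equations (3) and (4) become
$$c_{\bar z}=8\kappa\kappa_z,\qquad 2\kappa_{zz}=(2h-c)\kappa. \tag{6}$$

**Step 1. If $q$ is constant, then $f$ is conformally CMC.**

This step is the argument of Thomsen and Richter. Define the real vector
$$v=\kappa\hat\psi-2\kappa_{\bar z}\psi_z-2\kappa_z\psi_{\bar z}+2(\kappa_{z\bar z}+\kappa^3)\psi-hY .$$
By (2),
$$v_z=\big((2h-c)\kappa-2\kappa_{zz}\big)\psi_{\bar z}+\big(2\kappa_{zz\bar z}+8\kappa^2\kappa_z+(c-2h)\kappa_{\bar z}\big)\psi-h_zY .$$
By (6) this equals $2h_{\bar z}\kappa\psi-h_zY$.

So if $q$ is constant, then $v$ is constant. It is nonzero because $\langle v,\psi\rangle=-\kappa$. The function $\langle Y,v\rangle$ equals the constant $-h$ on $U$, and hence on $M$ by analyticity.

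We now assume that $q$ is not constant and derive a contradiction. We may assume that $q$ and $q'$ have no zeros in $U$.

**Step 2. The second derivative $q''$ is constant.**

Consider the real function
$$\Phi=\kappa\kappa_{z\bar z}-\kappa_z\kappa_{\bar z}+\kappa^4=\kappa^2(\log|\kappa|)_{z\bar z}+\kappa^4 .$$
Eliminating $c$ from (6) gives $h_{\bar z}=(\kappa_{zz}/\kappa)_{\bar z}+4\kappa\kappa_z$. Multiplying by $\kappa^2$, we get
$$\Phi_z=\kappa^2h_{\bar z}=\tfrac12\kappa^2\,\overline{q'} .$$

Introduce the holomorphic coordinate $w=s+it$ with $dw=dz/q'$. Then $\Phi_w=\frac12\kappa^2|q'|^2$ is real and positive. So $\Phi$ depends only on $s$, and so does $m:=|\kappa q'|=\sqrt{\Phi_s}$. Since $\log|q'|$ is harmonic,
$$(\log|\kappa|)_{z\bar z}=\frac{(\log m)_{ss}}{4|q'|^2},\qquad\text{and therefore}\qquad \Phi=\kappa^4\Big(1+\frac{(\log m)_{ss}}{4m^2}\Big).$$

As $\Phi_s>0$, we may assume $\Phi\neq0$ on $U$. Then $\kappa$ depends only on $s$, and so does $|q'|=m/|\kappa|$. The harmonic function $\log|q'|$ is therefore of the form $as+\text{const}$. Thus $a=2\partial_w\log|q'|=q''$.

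Integrating, we obtain constants $(a,b)\ne(0,0)$ with
$$(q')^2=2aq+b. \tag{7}$$

**Step 3. The form $\theta=dq/q$ extends to a meromorphic 1-form on $M$.**

Let $e^{2\lambda}|dz|^2$ be the induced metric. The expression $G=e^{-3\lambda}q\bar\kappa$ is independent of the coordinate, so it defines a complex-valued real analytic function on $M$. On $U$ we have $G/\bar G=q/\bar q$, and hence
$$\theta=\frac{\bar G\,\partial G-G\,\partial\bar G}{|G|^2}.$$

Near any point of $M$, write the right side as $(P_1/P_2)\,d\zeta$, where $P_1$ and $P_2=|G|^2\not\equiv0$ are convergent power series in $(\zeta,\bar\zeta)$. The coordinate-independent identity $P_2\,\partial_{\bar\zeta}P_1=P_1\,\partial_{\bar\zeta}P_2$ holds on $U$, and hence everywhere by analyticity.

Replace $\bar\zeta$ by an independent variable $\eta$. The identity says that $P_1(\zeta,\cdot)$ and $P_2(\zeta,\cdot)$ are linearly dependent for each $\zeta$. Choose $\eta_0$ with $P_2(\cdot,\eta_0)\not\equiv0$. Then, where it is defined, $P_1/P_2$ agrees with the meromorphic function $P_1(\zeta,\eta_0)/P_2(\zeta,\eta_0)$. These local extensions agree on overlaps, which proves the claim.

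**Step 4. The contradiction.**

The functions
$$R=\frac{\theta^2}{\omega},\qquad R_2=3R+\frac{dR}{\theta},\qquad R_3=-2R-\frac{dR}\theta$$
are meromorphic on $M$, and $R=R_2+R_3$. On $U$, equation (7) gives
$$R=2aq^{-2}+bq^{-3},\qquad R_2=2aq^{-2},\qquad R_3=bq^{-3}.$$
Consequently the identities
$$dR_j=-jR_j\,\theta\qquad(j=2,3) \tag{8}$$
hold on $U$, and hence on $M$.

At least one $R_j$ is nonconstant. Since $M$ is compact, it vanishes at some point $p$. By (8), $\theta$ has a simple pole at $p$ with negative residue. By (8) again, the other $R_j$ either vanishes identically or vanishes at $p$.

Thus $R(p)=0$, and $\theta^2=R\omega$ is holomorphic at $p$. This contradicts the pole of $\theta$. ∎

## 4. Proof of Theorem C

The *mean curvature sphere* at a point is the tangent sphere or plane with the same mean curvature vector. It is Möbius invariant. Equation (5) degenerates on the ideal boundary, so we use the following lemma in place of the usual maximum principle.

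**Lemma 1.** *If a connected constrained Willmore surface lies, near a point $p$, weakly on one side of its mean curvature sphere at $p$, then it is totally umbilic.*

*Proof.* Apply a Möbius transformation sending $p$ to $0$ and the sphere to the plane $x_3=0$. Locally the surface is the graph of an analytic function $w\ge0$, and $w$, $\nabla w$ and $\Delta w$ vanish at $0$. By analyticity it suffices to show $w\equiv0$.

Suppose not, and let $w_d$ be the lowest nonzero homogeneous term of $w$. Then $d\geq2$ and $w_d\ge0$. The mean of $w_d$ over the circle of radius $r$ is therefore $Cr^d$ with $C>0$. For $d=2$ this contradicts $\Delta w(0)=0$.

For $d\ge3$ we claim that $\Delta^2w_d=0$. This is trivial if $d=3$. If $d\geq4$, the power series expansions satisfy
$$A=O(r^{d-2}),\qquad H=\tfrac12\Delta w_d+O(r^{d-1}),\qquad \Delta_\Sigma H=\tfrac12\Delta^2w_d+O(r^{d-3}),$$
where $\Delta_\Sigma$ is the Laplacian of the surface. The claim is then the part of degree $d-4$ of (1).

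Averaging over circles gives $0=\Delta^2(Cr^d)=Cd^2(d-2)^2r^{d-4}$, a contradiction. ∎

Let $\Sigma$ be as in Theorem C, and suppose that it is not a round sphere.

If $\Sigma\cap Z=\emptyset$, then $\Sigma$ is a closed embedded CMC surface in $\mathbb R^3$ or $\mathbb H^3$. This contradicts Alexandrov's theorem. So $\Gamma:=\Sigma\cap Z$ is nonempty.

Project stereographically from a point outside $\Sigma$. In hyperbolic type, choose that point on $Z$, which is possible since $\Sigma\ne Z$, and normalize so that $\rho=x_3$.

Let $\Omega$ be either component of $\mathbb R^3\setminus\Sigma$, and let $\nu$ point into $\Omega$. Changing this choice only changes the sign of $H_0$ in (5).

**Step 1. Every point of $\Gamma$ is umbilic.**

Differentiating (5) along $\Sigma$ gives
$$\mathring A\,\nabla^\Sigma\rho=\rho\,\nabla^\Sigma H .$$
Suppose that $p\in\Gamma$ is not umbilic. Then $\mathring A$ is invertible near $p$, so $|\nabla^\Sigma\rho|\le C|\rho|$ there. By Gronwall's inequality, $\rho$ vanishes on a neighbourhood of $p$ in $\Sigma$. This neighbourhood lies in $Z$, which is a plane or a point. That is impossible at a non-umbilic point.

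**Step 2. Maximal balls.**

For distinct $p,x\in\Sigma$ put
$$k(p,x)=\frac{2(x-p)\cdot\nu(p)}{|x-p|^2},\qquad \mu(p)=\sup_{x\neq p}k(p,x).$$
By Taylor's formula, if $p_j\neq x_j$ both tend to $p$, then $k(p_j,x_j)$ is bounded and its limit points are normal curvatures at $p$. Hence $\mu$ is finite and $\mu\ge H$. By Step 1,
$$k(p_j,x_j)\to H(p)\quad\text{if } p_j,x_j\to p\in\Gamma. \tag{9}$$

Define
$$g_p(x)=2(x-p)\cdot\nu(p)-\mu(p)|x-p|^2,\qquad B_p=\{g_p>0\}.$$
The set $B_p$ is a ball, a half-space or the exterior of a ball. It is connected, misses $\Sigma$, and contains $p+\varepsilon\nu(p)$ for small $\varepsilon>0$. So $B_p\subset\Omega$.

If $\mu(p)=H(p)$, then $\partial B_p$ is the mean curvature sphere at $p$, contrary to Lemma 1. Therefore
$$\mu>H\quad\text{everywhere on }\Sigma. \tag{10}$$

Call $p'\in\Sigma\setminus\{p\}$ a *partner* of $p$ if $k(p,p')=\mu(p)$, that is, if $p'\in\partial B_p$.

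**Step 3. Every $p\in\Gamma$ has a partner, and all its partners lie in $\Gamma$.**

By (9) and (10), the supremum defining $\mu(p)$ is attained, so a partner $p'$ exists. Put $t=\mu(p)$.

The inner unit normal of $B_p$ at $x\in\partial B_p$ is $n(x)=\nu(p)-t(x-p)$. The function $g_p|_\Sigma$ has a maximum at $p'$, and $B_p\subset\Omega$. Hence $n(p')=\nu(p')$. It follows that
$$g_p(x)=2(x-p')\cdot\nu(p')-t|x-p'|^2,$$
since both sides have the same value, gradient and Hessian at $p'$. As $g_p\le0$ on $\Sigma$ with equality at $p$, we get $\mu(p')=t$.

Since $\rho=\alpha|x|^2+\beta\cdot x+\delta$, direct expansion gives
$$t\rho(x)+\nabla\rho(x)\cdot n(x)=t\rho(p)+\nabla\rho(p)\cdot\nu(p)+\alpha\, g_p(x).$$
Put $x=p'$ and subtract (5) from both sides. The result is
$$\big(\mu(p')-H(p')\big)\rho(p')=\big(\mu(p)-H(p)\big)\rho(p). \tag{11}$$
The right side is zero. By (10), $\rho(p')=0$, so $p'\in\Gamma$.

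**Step 4. The Euclidean and tangential cases.**

In Euclidean type, $\Gamma$ is a single point, which contradicts Step 3.

So we are in hyperbolic type, with $Z=\{x_3=0\}$. On $\Gamma$, equation (5) reads $\nu_3=H_0$, so $|H_0|\le1$.

Suppose $|H_0|=1$. Then $k(p,p')=0$ for all distinct $p,p'\in\Gamma$. By Step 3, $\mu=0$ on $\Gamma$, so $\Omega$ contains a half-space. Taking $\Omega$ to be the bounded component gives a contradiction.

**Step 5. The transversal case $|H_0|<1$.**

Now $\Sigma$ is transversal to the plane $Z$, and $\Gamma$ is a finite union of disjoint smooth Jordan curves. Choose an innermost curve $C$, bounding an open topological disc $\mathcal D\subset Z\setminus\Sigma$. Take $\Omega$ to be the component containing $\mathcal D$.

For $p\in C$, the horizontal part of $\nu(p)$ is nonzero and points into $\mathcal D$. So $\mathcal D_p:=B_p\cap Z$ meets $\mathcal D$. It is a disc, a half-plane or the exterior of a disc, and it misses $C$. Hence $\mathcal D_p$ is a round disc contained in $\mathcal D$. By Step 3, the partners of $p$ are exactly the points of $(\partial\mathcal D_p\cap C)\setminus\{p\}$.

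Let
$$\mathcal P=\{(p,p')\in C\times C:\ p'\text{ is a partner of }p\}.$$
We claim that $\mathcal P$ is compact. Suppose $(p_j,p_j')\in\mathcal P$ converges to $(p,p')$. The function $\mu$ is lower semicontinuous, so $\mu(p)\le\liminf k(p_j,p_j')$. If $p=p'$, then (9) gives $\mu(p)\le H(p)$, contrary to (10). So $p\neq p'$ and $\mu(p)\le k(p,p')$, which proves the claim.

Choose $(p,p')\in\mathcal P$ minimizing the distance along $C$, and let $I\subset C$ be a closed arc realizing that distance. Let $r$ be an interior point of $I$ and let $r'$ be a partner of $r$. By minimality, $r'\notin I$. So $\{p,p'\}$ separates $r$ from $r'$ on $C$.

The open segments $pp'\subset\mathcal D_p$ and $rr'\subset\mathcal D_r$ both lie in $\mathcal D$. By the Jordan curve theorem they meet at some point $x_0$.

Let $\Pi_p$ and $\Pi_r$ be the power functions $|x-\text{centre}|^2-\text{radius}^2$ of the two discs. Both are nonnegative on $C$. The affine function $\ell=\Pi_p-\Pi_r$ is therefore $\le0$ at $p,p'$ and $\ge0$ at $r,r'$. So $\ell(x_0)\le0$, which forces $\ell(r)=\ell(r')=0$.

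Thus $\Pi_p(r)=0$, so $r$ is a partner of $p$. This contradicts minimality. Theorem C follows, and with it Theorem A. ∎

## 5. Proof of Theorem D

Write the isothermic differential locally as $Q\,dz^2$. Since it is nonzero, $M$ has genus at least one.

The identity $\bar Q\kappa=Q\bar\kappa$ shows that $D$ is flat. It also shows that if $Q$ has a zero of order $j$ at $z=0$, then the power series of $\kappa$ in $(z,\bar z)$ is divisible by $z^j$. So $\sigma=\kappa/Q$ is a real section of $\mathcal N$ that is analytic even at the zeros of $Q$.

Under a change of coordinate $z\mapsto w$, the section $\sigma$ is multiplied by $|dw/dz|$. Therefore
$$X=(\sigma\wedge D_{\bar z}\sigma)\otimes\partial_z$$
is a global section of $\Lambda^2\mathcal N\otimes T^{1,0}M$. By (4), $D_{\bar z}D_{\bar z}\sigma$ is a multiple of $\sigma$ wherever $Q\ne0$. Hence the components $X_{ij}$ of $X$ in a parallel orthonormal frame of $\mathcal N$ are holomorphic.

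**Step 1. If $X\equiv0$, then $f(M)$ lies in a 3-sphere.**

Since $M$ is not a sphere, $\sigma\not\equiv0$. On a small open set where $\sigma\ne0$, the line $\mathbb R\sigma$ is $D$-parallel. By (2), the five-dimensional space $\mathcal V\oplus\mathbb R\sigma$ is constant there. By analyticity, all of $f(M)$ lies in the corresponding 3-sphere.

From now on assume $X\not\equiv0$.

**Step 2. $M$ is a torus and $f(M)$ lies in a 4-sphere.**

If the genus were at least two, $M$ would carry a hyperbolic metric $e^{2\lambda}|dz|^2$. The function
$$\log|X|^2=2\lambda+\log\sum|X_{ij}|^2$$
would be strictly subharmonic where $X\ne0$. This is impossible at a maximum of $|X|$.

So $M$ is a torus. We work on its universal cover $\mathbb C$, with $Q=1$ and a parallel orthonormal frame. The $X_{ij}$ are bounded entire functions, hence constant. Thus $\sigma\wedge\sigma_x$ and $\sigma\wedge\sigma_y$ are constant and not both zero.

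It follows that $\sigma$ never vanishes and lies in a parallel plane bundle $\mathcal E$. By (2), $\mathcal V\oplus\mathcal E$ is constant, so we may assume $n=4$.

Write $\sigma=|\sigma|(\cos\varphi,\sin\varphi)$. Then $|\sigma|^2d\varphi$ is a nonzero constant 1-form. Rotate the coordinate to $\zeta=s+it$ so that this form is a multiple of $ds$. Then $\varphi$, and hence $|\sigma|$, depends only on $s$. Moreover $\sigma(s)$ and $\sigma'(s)$ are linearly independent for all $s$. In the coordinate $\zeta$ we have $\kappa=\epsilon\,\sigma(s)$, with $\epsilon$ a constant of modulus one.

**Step 3. The constant $\epsilon$ is real.**

The multiplier $q$ is constant on a torus, so (4) shows that $c$ depends only on $s$. Let $\xi_1,\xi_2$ be the parallel normal frame. The frame $\mathcal F=(\psi,\psi_s,\psi_t,\hat\psi,\xi_1,\xi_2)$ solves the linear system (2), whose coefficients are independent of $t$. Therefore
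$$\mathcal F(s,t+\tau)=g_\tau\mathcal F(s,t)$$
for a one-parameter group $g_\tau$ of Lorentz transformations.

Since $M$ is compact, $\mathcal F$ is bounded, so this group has compact closure. By averaging, it fixes a timelike vector $v$. Thus $\langle v,\xi\rangle$ depends only on $s$ for each real parallel $\xi$, and its $\zeta$-derivative is real.

At a given point choose such a $\xi\ne0$ orthogonal to $\sigma$. There, (2) gives
$$\langle v,\xi\rangle_\zeta=\epsilon\,\langle\xi,\sigma'\rangle\langle v,\psi\rangle .$$
The last two factors are real and nonzero. So $\epsilon=\pm1$ and $\kappa$ is real. By (4), $c$ is real too.

**Step 4. $f$ is a torus of revolution.**

Taking real and imaginary parts in (2) now gives
$$\psi_{st}=0,\qquad \psi_{tt}=(c-2|\kappa|^2)\psi+\hat\psi-2\kappa,\qquad \hat\psi_t=(c-2|\kappa|^2)\psi_t,\qquad \kappa_t=2|\kappa|^2\psi_t .$$
Hence $\psi_{ttt}=-(8|\kappa|^2-2c)\psi_t$.

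The coefficient $8|\kappa|^2-2c$ depends only on $s$, while $\psi_t$ depends only on $t$. So the coefficient is constant. It is positive because $\psi$ is bounded. Rescale $\zeta$ so that $8|\kappa|^2-2c=1$. Then
$$\psi=\gamma(s)+\cos t\;e_1+\sin t\;e_2 .$$

The relations $\langle\psi,\psi\rangle=0$ and $|d\psi|^2=|d\zeta|^2$ show that $e_1,e_2$ are orthonormal and that $\gamma$ is a unit speed curve in $\mathbb H^3\subset\{e_1,e_2\}^\perp\cong\mathbb R^{3,1}$. So $f$ is a torus of revolution. The curve $\gamma$ is closed, with least period $L$ say, and the period lattice of $M$ is contained in $L\mathbb Z\times2\pi\mathbb Z$.

If $n_1,n_2$ is a parallel orthonormal normal frame along $\gamma$, put $k_j=\langle\gamma'',n_j\rangle$. Then the vectors $n_j+\frac12k_j\psi$ form a parallel orthonormal frame of $\mathcal N$, in which $\kappa$ has components $k_j/4$.

For $k=k_1+ik_2$, equation (4) and the independence of $\sigma,\sigma'$ become
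$$k''+\tfrac12|k|^2k=\Lambda k,\qquad J:=\operatorname{Im}(\bar kk')\neq0, \tag{12}$$
with the real constant $\Lambda=1+4\operatorname{Re}q$. Also
$$\mathcal W(f)=4\int_M|\kappa|^2\,ds\,dt\ \ge\ \frac\pi2\int_0^L|k|^2ds.$$
Theorem D now follows from Proposition 2 below. ∎

## 6. Closed non-planar elastic curves in $\mathbb H^3$

The notation of this section is independent of the previous ones.

**Proposition 2.** *Let $\gamma$ be a closed unit speed curve in $\mathbb H^3$ whose complex curvature $k$, in a parallel normal frame, satisfies (12). Then $\int_\gamma|k|^2ds>24$.*

*Proof.* Put $u=|k|^2$. We show that $\gamma$ consists of at least three periods of $u$, each of energy greater than $8$.

**Step 1. Cylindrical coordinates.**

Realize $\mathbb H^3$ as the positive Hermitian $2\times2$ matrices of determinant one, with quadratic form $-\det$. The frame equations of $\gamma$ can be written as
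$$\gamma=FF^*,\qquad F'=FU,\qquad U=\frac12\begin{pmatrix}1&k\\-\bar k&-1\end{pmatrix},\qquad F\in SL(2,\mathbb C).$$
In particular $\gamma'=F\operatorname{diag}(1,-1)F^*$. Put $u_*=2\Lambda-2$, $a=\frac12(u-u_*)$, and
$$V=\begin{pmatrix}a&k-k'\\-\bar k-\bar k'&-a\end{pmatrix}.$$
Equation (12) gives $V'=[V,U]$, so $FVF^{-1}$ is constant. Its eigenvalues $\pm y$, with $y=y_1+iy_2$, satisfy
$$y^2=a^2-u+|k'|^2+2iJ. \tag{13}$$
So $y_1y_2=J\ne0$. Put $A=y_1^2>0$ and $B=y_2^2>0$, and choose the sign of $y$ so that $y_2=-\sqrt B$. After an isometry, $FVF^{-1}=\operatorname{diag}(y,-y)$.

Use the coordinates
$$\gamma=\begin{pmatrix}e^h\cosh r&e^{i\vartheta}\sinh r\\e^{-i\vartheta}\sinh r&e^{-h}\cosh r\end{pmatrix},$$
in which the metric is $dr^2+\cosh^2r\,dh^2+\sinh^2r\,d\vartheta^2$.

Along $\gamma$, the Killing fields $\partial_h$ and $\partial_\vartheta$ equal $F(\eta V+\bar\eta V^*)F^*$, with $\eta=1/(2y)$ and $\eta=i/(2y)$ respectively. Such a vector has inner product $2a\operatorname{Re}\eta$ with $\gamma'$. Its squared length is $2\operatorname{Re}(\eta^2y^2)+|\eta|^2\operatorname{tr}VV^*$, and (13) gives $\operatorname{tr}VV^*=2(A-B)+4u$. Therefore
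$$\cosh^2r=\frac{u+A}{A+B},\qquad \sinh^2r=\frac{u-B}{A+B},\qquad h'=\frac{y_1(u-u_*)}{2(u+A)},\qquad \vartheta'=\frac{\sqrt B\,(u_*-u)}{2(u-B)}, \tag{14}$$
where the last formula holds off the axis $r=0$.

Finally, $(u')^2=4(u|k'|^2-J^2)$ and (13) give
$$(u')^2=P(u):=4(u+A)(u-B)-u(u-u_*)^2 .$$

**Step 2. The closing condition for $h$.**

Since $\gamma$ is closed,
$$\int_\gamma\frac{u_*-u}{u+A}\,ds=0. \tag{15}$$
If $u$ were constant, then $u=u_*$, and $P(u)=0$ would give $u=B$. By (14) the curve would be constant, which is absurd.

So the minimum $u_2$ and maximum $u_3$ of $u$ are roots of $P$, and $B\le u_2<u_*<u_3$. Since $P(B)=-B(B-u_*)^2<0$, we have $B<u_2$. Thus $\gamma$ avoids the axis. Since $P(-A)>0>P(0)$, the third root $u_1$ lies in $(-A,0)$. In summary,
$$P(u)=(u_3-u)(u-u_2)(u-u_1),\qquad u_1+u_2+u_3=2u_*+4. \tag{16}$$

The nonconstant analytic function $u$ therefore has least period $\ell=2\int_{u_2}^{u_3}du/\sqrt{P}$, and $\gamma$ has length $N\ell$ for some integer $N\ge1$.

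If $-A<b<u_2$, then $w(u)=(u+A)/(u-b)$ is strictly decreasing on $[u_2,u_3]$. By (15),
$$\int_0^\ell\frac{u_*-u}{u-b}\,ds=\int_0^\ell\frac{u_*-u}{u+A}\big(w(u)-w(u_*)\big)\,ds>0. \tag{17}$$

**Step 3. $N\ge3$.**

Let $\Theta=\int_0^\ell\vartheta'\,ds$. By (17) with $b=B$, we have $\Theta>0$.

For an upper bound, use $u_*-u<u_*-B$, then $u-u_1>B-u_1$, and
$$B(u_*-B)^2=-P(B)=(u_3-B)(u_2-B)(B-u_1).$$
These give
$$\Theta<\int_{u_2}^{u_3}\frac{\sqrt{(u_3-B)(u_2-B)}\;du}{(u-B)\sqrt{(u_3-u)(u-u_2)}}=\pi .$$
Since $N\Theta\in2\pi\mathbb Z$, it follows that $N\ge3$.

**Step 4. Each period has energy greater than 8.**

Define $\beta>0$ and $0<e<m<1$ by
$$u_3-u_1=4\beta^2,\qquad u_2-u_1=4\beta^2m,\qquad u_1=-4\beta^2e.$$
After a shift of $s$, we have $u-u_1=4\beta^2\operatorname{dn}^2(\beta s)$ with modulus $\sqrt{1-m}$. Let $K\ge E\ge1$ be the complete elliptic integrals for this modulus. Then
$$\ell=\frac{2K}{\beta},\qquad \int_0^{2K}\operatorname{dn}^2=2E,\qquad \int_0^{2K}\operatorname{dn}^{-2}=\frac{2E}{m}.$$
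Hence
$$\int_0^\ell u\,ds=8\beta(E-eK)>0 .$$

Inequality (17) with $b=u_1$ says that $u_*-u_1>4\beta^2mK/E$. By (16),
$$4=(u_2-u_1)+(u_3-u_1)+u_1-2(u_*-u_1)<4\beta^2\Big(1+m-e-\frac{2mK}E\Big).$$
On the other hand, $E\ge1$ and $(m-e)(2K/E-1)\ge0$ give
$$(E-eK)^2\ge\Big(1-\frac{eK}E\Big)^2\ge1-\frac{2eK}E\ge1+m-e-\frac{2mK}E .$$
So $\beta(E-eK)>1$. Therefore $\int_\gamma u\,ds>8N\ge24$. ∎

## 7. The corollaries

**Proof of Corollary E.** By Theorem D we may assume that $f$ maps into $\mathbb R^3$. By Theorem A it suffices to show that $f$ is an embedding.

Suppose that some point has $j\ge2$ preimages, and invert at that point. The inverted surface is complete and has finite total curvature. It has $j$ embedded ends, each at bounded distance from a plane. The invariance of $|\mathring A|^2dA$ and the Gauss–Bonnet theorem give the standard identity
$$\int\tilde H^2\,d\tilde A=\mathcal W(f)-4\pi j .$$
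So $j=2$ and the inverted surface is minimal.

By Schoen [S], a complete connected minimal surface in $\mathbb R^3$ of finite total curvature with two embedded ends is a catenoid. But the ends of a catenoid are not at bounded distance from a plane. ∎

**Proof of Corollary F.** Part 1 follows from Theorem A and [Br, AL].

For part 2, the Willmore equation for a CMC surface in the round $S^3$ reduces to $|\mathring A|^2H=0$. So the surface is minimal or a round sphere, and a round sphere is Möbius equivalent to a great sphere. In genus one, apply [Br].

For part 3, Theorem A shows that $f$ is not strongly isothermic, so the projection is a submersion [BoPP]. If two multipliers differed by $q\,dz^2\ne0$, then (4) would give $\operatorname{Re}(\bar q\kappa)=0$. Then $f$ would be strongly isothermic with $Q=iq$. ∎

**Remark (sharpness).** The constant $8\pi$ in Corollary E cannot be increased, and embeddedness cannot be dropped from Theorem A. Müller and Spener [MS] construct closed figure-eight elastic curves in $\mathbb H^2$ with $\int k^2ds$ arbitrarily close to $16$. Rotating them gives strongly isothermic constrained Willmore tori with energy arbitrarily close to $8\pi$. These tori have umbilic circles where $k=0$, whereas CMC tori in the round $S^3$ have no umbilics.

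## References

[Al] A. D. Alexandrov, *A characteristic property of spheres*, Ann. Mat. Pura Appl. 58 (1962), 303–315.

[AL] B. Andrews, H. Li, *Embedded constant mean curvature tori in the three-sphere*, J. Differential Geom. 99 (2015), 169–189.

[AM] S. Alexakis, R. Mazzeo, *Renormalized area and properly embedded minimal surfaces in hyperbolic 3-manifolds*, Comm. Math. Phys. 297 (2010); arXiv:0802.2250.

[BB] M. Babich, A. Bobenko, *Willmore tori with umbilic lines and minimal surfaces in hyperbolic space*, Duke Math. J. 72 (1993), 151–185.

[BoPP] C. Bohle, G. P. Peters, U. Pinkall, *Constrained Willmore surfaces*, Calc. Var. Partial Differential Equations 32 (2008), 263–277.

[Br] S. Brendle, *Embedded minimal tori in $S^3$ and the Lawson conjecture*, Acta Math. 211 (2013), 177–190.

[BuPP] F. Burstall, F. Pedit, U. Pinkall, *Schwarzian derivatives and flows of surfaces*, Contemp. Math. 308 (2002), 39–61.

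[HHN] L. Heller, S. Heller, C. B. Ndiaye, *Isothermic constrained Willmore tori in 3-space*, arXiv:1903.11823.

[LS] J. Langer, D. Singer, *Knotted elastic curves in $\mathbb R^3$*, J. London Math. Soc. 30 (1984), 512–520.

[LY] P. Li, S.-T. Yau, *A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces*, Invent. Math. 69 (1982), 269–291.

[Ma] N. Marque, *Conformal Gauss map geometry and application to Willmore surfaces in model spaces*, arXiv:1903.07475.

[MM] N. Marque, D. Martino, *Some global properties of umbilic points of Willmore immersions in the 3-sphere*, arXiv:2506.10720.

[Mo] C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I*, Amer. J. Math. 80 (1958), 198–218.

[MS] M. Müller, A. Spener, *On the convergence of the elastic flow in the hyperbolic plane*, arXiv:1901.03157.

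[R] J. Richter, *Conformal maps of a Riemann surface into the space of quaternions*, Ph.D. thesis, TU Berlin, 1997.

[S] R. Schoen, *Uniqueness, symmetry, and embeddedness of minimal surfaces*, J. Differential Geom. 18 (1983), 791–809.
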